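\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lo}{\mathsf L}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Hscr}{\mathcal H}
\newcommand{\Wscr}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Leibenson process from its point source:\\ strong solvability and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Leibenson process of Barbu, Grube, Rehmeier and R\"ockner solves a McKean--Vlasov SDE on $\R^d$ whose time marginals are the Barenblatt solutions to
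\[
\partial_tu=\Delta_pu^q,\qquad q(p-1)>1.
\]
Under restrictions on $p$ and $q$, it is known to be a strong solution when restarted at a positive time. We prove that it is a pathwise unique strong solution from time zero, for all such $q$, if $d=2$ and $p\ge2$, or if $d\ge3$ and $p\ge\frac{d+5}{d+2}$. In particular, $p$-Brownian motion is a functional of the driving Brownian motion alone. Some restriction on $p$ is necessary. For $d\ge3$, $q>d-1$ and $p$ near $\frac d{d-1}$, there is no strong solution from time zero, and just below $\frac d{d-1}$ there is none from positive times either. Uniqueness in law and the nonlinear Markov property nevertheless hold in the whole existence range $p>1+\frac1d$ when $d\ge2$. Uniqueness in law fails when $d=1$.
\end{abstract}

\section{Introduction}

McKean \cite{McK} proposed to attach to a nonlinear parabolic PDE a process that relates to it as Brownian motion relates to the heat equation. The resulting notion of nonlinear Markov process was developed in \cite{RR}. Such a process was constructed for the $p$-Laplace equation in \cite{BRR}, and by Barbu, Grube, Rehmeier and R\"ockner \cite{BGRR} for the Leibenson equation
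\begin{equation}\label{eq:PDE}
\partial_tu=\Delta_pu^q=\mathrm{div}\big(|\nabla u^q|^{p-2}\nabla u^q\big),\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
Their \emph{Leibenson process} solves the McKean--Vlasov SDE
\begin{equation}\label{eq:MV}
\begin{cases}
\dd X(t)=\nabla a_u(t,X(t))\,\dd t+\sqrt{2a_u(t,X(t))}\,\dd W(t),\\
\mathcal L_{X(t)}(\dd x)=u(t,x)\,\dd x,
\end{cases}
\qquad a_u:=q^{p-1}|\nabla u|^{p-2}u^{(p-1)(q-1)},
\end{equation}
where $u=w^y$ is the Barenblatt solution with initial datum $\delta_y$. For $q=1$ and $p>2$ it is called \emph{$p$-Brownian motion}. In this paper we ask whether $W$ determines $X$.

\medskip\noindent\textbf{Earlier results.}
Throughout, we assume
\begin{equation}\label{H}
q(p-1)>1,\qquad p>1+\tfrac1d,\tag{H}
\end{equation}
and for $d\ge2$ we put $p_c:=\frac d{d-1}$. Under \eqref{H}, weak solutions exist \cite[Thm.~4.4]{BGRR}. They are unique in law and form a nonlinear Markov process if $d\ge2$, $p>p_c$ and, when $p<2$,
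\begin{equation}\label{eq:oldq}
q>\frac{|p-2|+d}{d(p-1)},
\end{equation}
see \cite[Thm.~5.6]{BGRR}. If $d\ge2$, $p>p_c$ and \eqref{eq:oldq} holds, then for each $\delta>0$ the path after time $\delta$ is a functional of $W$ and $X(\delta)$ \cite[Thm.~6.3]{BGRR}. This leaves open whether the process acquires additional randomness as it leaves $y$.

Since then, Abedi, Bechtold and Rehmeier \cite{ABR} have proved uniqueness in law from Dirac data for several SDEs with Barenblatt marginals, among them \eqref{eq:MV} with $p=2$. Braun \cite{Braun} has analysed the radial part of weak solutions under \eqref{H}, including its local time and its self-similar rescaling. We know of no earlier result on strong solvability of \eqref{eq:MV} from time zero in the regime \eqref{H}.

\medskip\noindent\textbf{Goals and results.}
Our results fall into three parts. As in \cite{BGRR}, uniqueness always refers to solutions with the Barenblatt marginals.

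\medskip\noindent\textbf{Part 1: The Leibenson process in the full existence range.}

\medskip\noindent\textbf{Theorem 1 (see Thm.~\ref{thm:law} for details).}
\emph{For $d\ge2$, assumption \eqref{H} alone implies uniqueness in law and the nonlinear Markov property. For $d=1$, uniqueness in law fails for every $(p,q)$ satisfying \eqref{H}.}

\medskip
For $d\ge2$ the bound on $p$ in \eqref{H} cannot be lowered within the solution concept of \cite{BGRR}. Indeed, the drift is of order $|x-y|^{-1/(p-1)}$ near $y$, which is not locally integrable for $p\le1+\frac1d$. The proof of Theorem~1 identifies the radial part with a Jacobi diffusion. It then uses the skew-product and rapid spinning argument of It\^o and McKean \cite{IM}, which was applied to related SDEs in \cite{GMW,MMU}.

\medskip\noindent\textbf{Part 2: Strong solutions from time zero.}
Our main result involves the exponents
\[
p_2:=2,\qquad p_d:=\frac{d+5}{d+2}\quad(d\ge3).
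\]

\noindent\textbf{Theorem 2 (see Thm.~\ref{thm:strong} for details).}
\emph{Let $d\ge2$ and $q(p-1)>1$. If $p\ge p_d$, the Leibenson process is pathwise unique from time zero and is an adapted functional of $W$ alone. From positive times, pathwise uniqueness and strong solvability hold for all $p\ge p_c$.}

\medskip
The first assertion covers every $p$-Brownian motion in dimension $d\ge2$. The second removes \eqref{eq:oldq} from \cite[Thm.~6.3]{BGRR} and adds the endpoint $p_c$.

In logarithmic time and self-similar coordinates the process is stationary, and time zero becomes the infinite past. Luo and Zhao \cite{LZ} used this change of variables to study strong solvability for additive noise with a critical drift. We find a distance whose logarithm, after a correction, has uniformly negative drift along two solutions with the same noise. For $p=2$ it is the distance obtained from Swart's lifting of the ball to a hemisphere \cite{Swart}. For $p\neq2$ we weight its radial and angular parts differently.

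\medskip\noindent\textbf{Part 3: Failure of strong solvability.}

\medskip\noindent\textbf{Theorem 3 (see Thm.~\ref{thm:fail} for details).}
\emph{Let $d\ge3$ and $q>d-1$. There is $\varepsilon=\varepsilon(d,q)>0$ such that no solution from time zero is strong if $|p-p_c|<\varepsilon$, and no solution from a positive time is strong if $p_c-\varepsilon<p<p_c$.}

\medskip
Hence the threshold $p_c$ in Theorem~2 cannot be lowered for $d\ge3$. Moreover, if $q\ge d$ and $p$ is slightly above $p_c$, then \eqref{eq:oldq} holds, so \cite[Thm.~6.3]{BGRR} does not extend to $\delta=0$ in its entire range.

The example in \cite{LZ} is built to have a positive Lyapunov exponent, and strong solutions are excluded there by random SRB theory. Here the coefficients are dictated by \eqref{eq:PDE} and are singular, so we argue directly. Following an idea of Tsirelson \cite{Tsi}, we decorrelate the noise slightly. We then control a negative power of the distance between the two solutions, in the spirit of Baxendale and Stroock \cite{BS}.

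We do not decide strong solvability for the parameters outside Theorems~2 and~3. For instance, for $d=3$ the solution from time zero is strong if $p\ge\frac85$ and is not strong for $p$ near $\frac32$, but we do not locate the transition. The case $d=2$, $\frac32<p<2$ also remains open.

\paragraph{Structure of the paper.}
Section~\ref{sec:self} introduces the stationary equation and its radial part. Theorems~1, 2 and~3 are proved in Sections~\ref{sec:law}, \ref{sec:strong} and~\ref{sec:fail}. The appendix collects the It\^o calculations for pairs of solutions.

\paragraph{Notation.}
For an It\^o process $F$, we write $\Lo F$ for its drift and $\Gamma F$ for the time derivative of its quadratic variation. The corresponding covariation is $\Gamma(F,F')$. The letters $c,C$ denote positive constants that may change from line to line, and $f_+=\max(f,0)$.

\section{Barenblatt solutions and self-similar variables}\label{sec:self}

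By translation we take $y=0$ and write $w=w^0$. Let $p'=\frac p{p-1}$ and
\[
\beta=p+d(q(p-1)-1),\qquad \gamma=\frac{p-1}{q(p-1)-1},\qquad \kappa=\frac{\beta^{-1/(p-1)}}{q\gamma p'}.
\]
The Barenblatt solution is $w(t,x)=t^{-d/\beta}(C_0-\kappa|t^{-1/\beta}x|^{p'})_+^\gamma$, where $C_0$ normalizes the mass to one. Its support is the ball of radius $R(t)=(C_0/\kappa)^{1/p'}t^{1/\beta}$, and we set $w(0,x)\dd x=\delta_0$. Substitution into \eqref{eq:MV} gives (compare \cite[Sect.~6]{BGRR})
\begin{equation}\label{eq:a}
a(t,x):=a_w(t,x)=\frac{R(t)^2}{\beta\gamma p't}\,A\Big(\frac x{R(t)}\Big),\qquad A(x):=|x|^{2-p'}(1-|x|^{p'})_+.
\end{equation}

\begin{dfn}
Let $\delta\ge0$. A \emph{solution from time $\delta$} consists of a stochastic basis, a $d$-dimensional Brownian motion $(W(t))_{t\ge\delta}$ on it with $W(\delta)=0$, and a continuous adapted process $X$ such that
\[
\dd X(t)=\nabla a(t,X(t))\,\dd t+\sqrt{2a(t,X(t))}\,\dd W(t),\qquad \mathcal L_{X(t)}=w(t,x)\,\dd x,\qquad t\ge\delta.
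\]
It is \emph{strong} if $X$ is a.s.\ equal to an adapted measurable functional of $(X(\delta),W)$. \emph{Pathwise uniqueness} means that two solutions on the same basis with the same $X(\delta)$ and $W$ coincide.
\end{dfn}

Up to a time shift, these are the solutions of \cite{BGRR} with $u(t)=w(t+\delta)$. By \cite[Thm.~4.4]{BGRR}, they exist and $(a+|\nabla a|)w$ is integrable on $(0,T)\times\R^d$ for all $T$. The values of the coefficients on Lebesgue null sets play no role.

We use the Yamada--Watanabe theorem in the following restricted form \cite[Thm.~1.3.1]{Grube}: weak existence and pathwise uniqueness among the solutions with prescribed time marginals imply that each of these solutions is strong. As in the classical case, this follows by gluing two copies of a solution along $(X(\delta),W)$, an operation which preserves the marginals.

\subsection{The stationary equation}
We shall work with the parameters
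\[
\nu:=\frac2{p'}\in(0,2),\qquad n:=d\nu,\qquad m:=2\gamma+2>2,\qquad \mu:=(d-1)\nu^2.
\]
Note that $p\ge2$ if and only if $\nu\ge1$. For $d\ge2$, we have $p\ge p_c$ if and only if $n\ge2$. Put
\[
t=e^{\nu\beta\gamma\tau},\qquad Y_\tau=\frac{X(t)}{R(t)},\qquad \dd B_\tau=(\nu\beta\gamma t)^{-1/2}\,\dd W(t).
\]
The new time runs through $I=[\tau_0,\infty)$ if $\delta>0$, and through $I=\R$ if $\delta=0$. The increments of $B$ are those of a Brownian motion in the time-changed filtration $(\Fscr_\tau)$. By \eqref{eq:a} and the product rule,
\begin{equation}\label{eq:Y}
\dd Y=\Big(\frac{\nu^2}2\nabla A(Y)-\nu\gamma Y\Big)\dd\tau+\nu\sqrt{A(Y)}\,\dd B,\qquad \mathcal L_{Y_\tau}=\pi,\qquad\tau\in I,
\end{equation}
where $\pi$ has density proportional to $(1-|x|^{p'})_+^\gamma$.

The transformation is invertible. For $\delta=0$ this uses $|X(t)|\le R(t)\to0$ and the integrability just recalled. The increments of $B$ up to time $\tau$ generate the same completed $\sigma$-algebra as $W$ up to time $t$. It therefore suffices to study \eqref{eq:Y}.

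\subsection{The radial part}
By continuity, a solution to \eqref{eq:Y} stays in the closed unit ball. Write
\[
Y=s^\nu\theta,\quad|\theta|=1,\qquad s=\sin\phi,\quad h=\cos\phi,\quad k=\cot\phi,\qquad\phi\in[0,\tfrac\pi2].
\]
When $Y=0$, let $\theta$ be a fixed unit vector. Then $\dd b=\theta\cdot\dd B$ defines a real Brownian motion.

\begin{lem}\label{lem:rad}
Let $d\ge1$, let $Y$ solve \eqref{eq:Y}, and set $Z=s^2=|Y|^{p'}$.
\begin{enumerate}[(i)]
\item $Z$ is the stationary Jacobi diffusion
\begin{equation}\label{eq:Z}
\dd Z=2\sqrt{Z(1-Z)}\,\dd b+\big(n(1-Z)-mZ\big)\dd\tau.
\end{equation}
Moreover, $\E s^{-r}<\infty$ for $r<n$ and $\E h^{-r}<\infty$ for $r<m$.
\item A.s., $Z$ never hits $1$. If $n\ge2$, it never hits $0$. If $n<2$, it hits $0$ after any given time.
\item While $Y\ne0$,
\begin{align}
\dd\log s&=k\,\dd b+\tfrac12\big((n-2)k^2-m\big)\dd\tau,\label{eq:logs}\\
\dd\phi&=\dd b+\tfrac12\big((n-1)\cot\phi-(m-1)\tan\phi\big)\dd\tau,\label{eq:phi}\\
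\dd\theta&=\nu k(\mathrm{Id}-\theta\theta^T)\,\dd B-\tfrac\mu2k^2\theta\,\dd\tau.\label{eq:theta}
\end{align}
\item Fix $\tau_1<\tau_2$ in $I$. A.s., if $Z$ has a last zero $\sigma_0$ in $[\tau_1,\tau_2]$, then $\int_{\sigma_0}^{\tau_2}k^2\,\dd\tau=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<|Y|<1$ we have $A(Y)=k^2|Y|^2$, and \eqref{eq:Y} reads
\[
\dd Y=\nu\big((\nu-1)k^2-\tfrac m2\big)Y\,\dd\tau+\nu k|Y|\,\dd B.
\]
It\^o's formula yields \eqref{eq:Z}--\eqref{eq:theta} in this region. The process spends zero time outside it, because $\pi$ has a density.

If $p'\ge2$, the function $|x|^{p'}$ is $C^2$, so \eqref{eq:Z} holds at all times. If $p'<2$, apply It\^o's formula to $(|x|^2+\epsilon)^{p'/2}$. Its first and second derivatives are bounded by $C|x|^{p'-1}$ and $C|x|^{p'-2}$, while $A\le|x|^{2-p'}$ and $|\nabla A|\le C|x|^{1-p'}$. All integrands are thus bounded uniformly in $\epsilon$, and \eqref{eq:Z} follows as $\epsilon\to0$. Under $\pi$, the law of $Z$ is $\mathrm{Beta}(\frac n2,\frac m2)$, which gives the moment bounds.

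We use standard facts on \eqref{eq:Z}, see \cite[Ch.~5]{KS} and \cite[Ch.~15]{KT}. It is pathwise unique, its stationary solution is reversible, and its scale density is $z^{-n/2}(1-z)^{-m/2}$. Feller's test gives (ii), and hence (iii).

By \eqref{eq:logs}, $\log s$ cannot tend to $-\infty$ in finite time while $\int k^2\,\dd\tau$ stays finite. So this integral diverges at the first zero after $\tau_1$. Time reversal on $[\tau_1,\tau_2]$ gives (iv).
\end{proof}

\section{Uniqueness in law and the nonlinear Markov property}\label{sec:law}

For $r,\delta\ge0$ and $y\in\R^d$, consider the law of $(y+X(\delta+t-r))_{t\ge r}$, where $X$ is a solution from time $\delta$. We index it by its initial time $r$ and its initial distribution $w^y(\delta,x)\dd x$. The nonlinear Markov property of this family \cite[Def.~5.1]{BGRR} is the following statement. Given the past up to a time $r'$, the future is distributed as the member started at $r'$ from the current marginal, conditioned on the current position.

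\begin{theorem}\label{thm:law}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item Let $d\ge2$. For each $\delta\ge0$, all solutions $(X,W)$ from time $\delta$ have the same joint law. The above family is a nonlinear Markov process.
\item Let $d=1$. For each $\delta\ge0$, there are two solutions from time $\delta$ for which the laws of $X$ differ.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define a kernel $\mathsf P_r(x,\cdot)$ for $0<|x|<1$ as follows. Run \eqref{eq:Z} from $|x|^{p'}$ for time $r$. If this path has no zero, let $\Theta$ be an independent spherical Brownian motion started at $x/|x|$ and evaluated at time $\nu^2\int_0^rk^2\,\dd\tau$. Otherwise, let $\Theta$ be an independent uniform point of the sphere. Then $\mathsf P_r(x,\cdot)$ is the law of $Z_r^{\nu/2}\Theta$.

\medskip\noindent\textbf{Claim.} For every solution to \eqref{eq:Y} and $\tau_1<\tau_2$ in $I$, the conditional law of $Y_{\tau_2}$ given $\Fscr_{\tau_1}$ is $\mathsf P_{\tau_2-\tau_1}(Y_{\tau_1},\cdot)$.

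\medskip\noindent\emph{Proof of Claim.}
Add an independent real Brownian motion $\hat b$ to the basis and set
\[
\dd B^\perp=(\mathrm{Id}-\theta\theta^T)\,\dd B+\theta\,\dd\hat b.
\]
By L\'evy's theorem, $(b,B^\perp)$ is a $(d+1)$-dimensional Brownian motion. So $B^\perp$ remains a Brownian motion for the usual augmentation $(\Hscr_\tau)_{\tau\ge\tau_1}$ of $\Fscr_\tau\vee\sigma(b_r-b_{\tau_1}:r\ge\tau_1)$. By pathwise uniqueness for \eqref{eq:Z}, the whole path of $Z$ is $\Hscr_{\tau_1}$-measurable.

Let $\sigma\in[\tau_1,\tau_2]$ be $\Hscr_{\tau_1}$-measurable and such that $Z>0$ on $[\sigma,\tau_2]$. On this interval, \eqref{eq:theta} holds with $B^\perp$ in place of $B$. This is the equation of spherical Brownian motion, run at the $\Hscr_{\tau_1}$-measurable speed $\nu^2k^2$. Given $\Hscr_\sigma$, the variable $\theta_{\tau_2}$ is therefore distributed as spherical Brownian motion from $\theta_\sigma$ at time $\nu^2\int_\sigma^{\tau_2}k^2\,\dd\tau$.

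If $Z$ has no zero in $[\tau_1,\tau_2]$, take $\sigma=\tau_1$. Otherwise let $\sigma$ decrease to the last zero. The elapsed time then tends to infinity by Lemma~\ref{lem:rad}(iv). As $d\ge2$, spherical Brownian motion converges to the uniform law, uniformly in its starting point. Hence $\theta_{\tau_2}$ is uniform given $\Hscr_{\tau_1}$ on this event. Averaging over $Z$ proves the claim.

\medskip
The claim and the marginal $\pi$ determine all finite-dimensional distributions of $Y$. Since $A(Y_\tau)>0$ for a.e.\ $\tau$, equation \eqref{eq:Y} expresses $B$ as a functional of $Y$. So the joint law is unique.

By the claim, the kernels $\mathsf P$ describe the future of a solution after any $t>0$, given its past. The same kernels describe the solution from time $t$, given $X(t)$. This is the nonlinear Markov property. At $t=0$ that property is trivial, because $X(0)$ is deterministic.

(ii) Here $p>2$, so $n<2$ and $A$ is continuous with $A(0)=0$. Let $Y$ be a solution and $f_\epsilon(x)=(x^2+\epsilon)^{1/2}$. Then $\int f_\epsilon''A\,\dd\pi\to0$, so no local time appears in It\^o's formula for $|Y|$; this was observed in \cite{Braun}. As the drift is odd and $A$ is even, $|Y|$ satisfies the SDE in \eqref{eq:Y} with noise $b$.

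Add an independent symmetric sign $\varsigma$ to every $\Fscr_\tau$. Then $(\varsigma|Y|,\varsigma b)$ solves \eqref{eq:Y}, with marginals $\pi$, and never changes sign. Now reverse the sign of this solution, and of its noise increments, at its first zero after a fixed time. This zero exists by Lemma~\ref{lem:rad}(ii). The new process solves the SDE, is symmetric and has modulus $|Y|$, so its marginals are again $\pi$. It changes sign almost surely.
\end{proof}

\section{The Leibenson process is strong from time zero}\label{sec:strong}

\begin{theorem}\label{thm:strong}
Let $d\ge2$ and $q(p-1)>1$. Assume either
\begin{enumerate}[(i)]
\item $\delta>0$ and $p\ge p_c$, or
\item $\delta=0$ and $p\ge p_d$.
\end{enumerate}
Then pathwise uniqueness holds from time $\delta$, and every solution from time $\delta$ is strong.
\end{theorem}

In both cases \eqref{H} holds and $n\ge2$. Throughout this section, $Y$ and $\bar Y$ solve \eqref{eq:Y} with the same $B$, and bars mark the quantities belonging to $\bar Y$. By Lemma~\ref{lem:rad}, neither process leaves $\{0<|x|<1\}$. Set
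\begin{equation}\label{eq:JK}
\zeta=1-\theta\cdot\bar\theta\in[0,2],\qquad J=(k-\bar k)^2,\qquad K=k\bar k.
\end{equation}

\subsection{A weighted distance between two solutions}
For $\lambda\in(0,2)$, let
\[
\psi=\phi-\bar\phi,\qquad U=1-\cos\psi,\qquad H=s\bar s\,\zeta,\qquad D=\lambda U+H.
\]
Then $0\le D\le4$, and $D=0$ exactly when $Y=\bar Y$. We also need the constants
\[
E=n-1-\mu=(1-\nu)(n-1-\nu),\qquad \xi=n-1-\frac\mu\lambda,\qquad \omega=\frac{(1-\lambda)(\lambda-\nu^2)}\lambda.
\]

\begin{lem}\label{lem:D}
Suppose $\xi\ge\max(0,1-\lambda)$. On $\{D>0\}$, with $v=H/D\in[0,1]$, we have
\begin{equation}\label{eq:logD}
\Lo\log D\le\lambda-m+\tfrac12Jf_1(v)+Kf_2(v),\qquad \Gamma\log D\le C(s^{-2}+\bar s^{-2}),
\end{equation}
where
\[
f_1(v)=Ev-(1-\lambda)^2v^2,\qquad f_2(v)=-\xi(1-v)+(E+\lambda-1)v+2\omega_+v(1-v).
\]
\end{lem}

\begin{proof}
It\^o's formula gives the following identities, see Appendix~\ref{app}:
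\begin{align}
\Lo U&=-\frac{\sin^2\psi}2\Big(\frac{n-1}{s\bar s}+\frac{m-1}{h\bar h}\Big)+H(1+K),\label{eq:LU}\\
\Lo H&=\frac{\mu\sin^2\psi}{2s\bar s}+H\Big(\frac E2J+(E-1)K+(1-\nu)^2(2-\zeta)K-m\Big),\label{eq:LH}\\
\Gamma D&=(1-\lambda)^2H^2J+(2-\zeta)\big((\lambda-\nu)^2\zeta\sin^2\psi+2(1-\nu)^2H^2K\big).\label{eq:GD}
\end{align}
Put $S=(1+\cos\psi)/(2s\bar s)$, so that $\sin^2\psi=2s\bar s\,US$. From $1+\cos\psi\ge2\cos\psi=2(s\bar s+h\bar h)$ we get $S\ge1+K$ and $\sin^2\psi\ge2h\bar h\,U$. Since $\lambda U/D=1-v$, it follows that
\begin{align*}
\frac{\Lo D}D&\le-(1-v)(\xi S+m-1)+v\Big(\frac E2J+(E+\lambda-1)K+(1-\nu)^2(2-\zeta)K+\lambda-m\Big),\\
\frac{\Gamma D}{2D^2}&=\frac{(1-\lambda)^2}2v^2J+(2-\zeta)\Big(\frac{(\lambda-\nu)^2}\lambda v(1-v)S+(1-\nu)^2v^2K\Big).
\end{align*}
The second line gives the bound on $\Gamma\log D$.

To bound $\Lo\log D$, subtract the second line from the first. Since $S\ge K$ and $(1-\nu)^2-(\lambda-\nu)^2/\lambda=\omega$, the terms containing $2-\zeta$ contribute at most
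\[
(2-\zeta)\,\omega\,v(1-v)K\le2\omega_+v(1-v)K.
\]
Finally, the assumption on $\xi$ gives $\xi S+m-1\ge\xi K+m-\lambda$. This proves \eqref{eq:logD}.
\end{proof}

\subsection{Choice of the weight}

\begin{lem}\label{lem:lambda}
Let $d\ge2$ and $p\ge p_d$. There is $\lambda\in(0,2)$ such that $\xi\ge\max(0,1-\lambda)$ and
\[
\max(f_1,f_2)\le\big(1-\tfrac\lambda2\big)(n-2)\quad\text{on }[0,1].
\]
\end{lem}

\begin{proof}
\emph{Case $\nu\ge1$.} Take $\lambda=\mu/(n-1)=\nu(n-\nu)/(n-1)$. Then $\xi=0$ and $E=(n-1)(1-\lambda)$. Since $E\le0$, we have $1\le\lambda\le\nu<2$ and $f_1\le0$. Moreover $\omega=(\lambda-1)\frac{n-d}{d-1}\ge0$, so
\[
f_2(v)\le(\lambda-1)\,v\Big(\frac{2(n-d)}{d-1}-(n-2)\Big).
\]
For $d\ge3$ the right-hand side is nonpositive. For $d=2$ it is at most $(\lambda-1)(n-2)$. In that case $\lambda=\nu^2/(2\nu-1)\le\frac43$, and hence $\lambda-1\le1-\frac\lambda2$.

\emph{Case $\nu<1$.} Now $d\ge3$, and $p\ge p_d$ means $\nu\ge\frac6{d+5}$. In particular $n>2$ and $E>0$. Let $\lambda$ be the positive root of
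\[
\lambda(n-2+\lambda)=\mu.
\]
Since $\mu<n-1$, we have $\lambda<1$. Also $\xi=1-\lambda$, $E=\xi(n-1+\lambda)$ and $\omega_+\le\xi$.

We first show that
\begin{equation}\label{eq:xi}
4\xi\le n-2,
\end{equation}
that is, $\lambda\ge(6-n)/4$. By the definition of $\lambda$, it suffices that
\[
g(\nu):=16\mu-(6-n)(3n-2)=(3d^2+16d-16)\nu^2-20d\nu+12\ge0.
\]
The function $g$ is convex, $\frac2d<\frac6{d+5}$, and
\[
g\Big(\frac2d\Big)=-\frac{16(d-2)^2}{d^2}<0<\frac{12(8d-23)}{(d+5)^2}=g\Big(\frac6{d+5}\Big).
\]
So $g>0$ on $[\frac6{d+5},\infty)$, which proves \eqref{eq:xi}.

We now have
\[
f_1(v)=\xi\big((n-1+\lambda)v-\xi v^2\big),\qquad f_2(v)\le\xi\big(v-1+(n-2+\lambda)v+2v(1-v)\big).
\]
Both right-hand sides are concave. Their derivatives at $v=1$ are $\xi(n-3\xi)$ and $\xi(n-2-\xi)$, which are nonnegative by \eqref{eq:xi}. So both are maximal at $v=1$. Using \eqref{eq:xi} again,
\[
\max(f_1,f_2)\le\xi(n-2+2\lambda)\le(1-\lambda)(n-2)+\tfrac\lambda2(n-2).\qedhere
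\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
By the restricted Yamada--Watanabe theorem, it suffices to prove pathwise uniqueness. The coefficients of \eqref{eq:Y} are smooth in $\{0<|x|<1\}$, and $Y,\bar Y$ never leave this set. Hence, once they meet, they agree forever. This proves (i).

For (ii), let $I=\R$ and fix $\tau\in\R$. On $\Omega'=\{Y_\tau\ne\bar Y_\tau\}$ we have $D>0$ on all of $(-\infty,\tau]$. We must show that $\PP(\Omega')=0$.

If $n=2$, then $d=p=2$. With $\lambda=1$ we have $\Gamma D=0$ and $f_1=f_2=0$. Lemma~\ref{lem:D} gives $D_\tau\le4e^{-(m-1)L}$ on $\Omega'$ for every $L>0$, so $\PP(\Omega')=0$.

If $n>2$, take $\lambda$ from Lemma~\ref{lem:lambda} and set
\[
\Psi=\log D-\big(1-\tfrac\lambda2\big)\log(s\bar s).
\]
By \eqref{eq:logs}, $\Lo\log(s\bar s)=(n-2)(\frac12J+K)-m$. Lemmas~\ref{lem:D} and~\ref{lem:lambda} thus give, on $\{D>0\}$,
\[
\Lo\Psi\le\lambda-m+\big(1-\tfrac\lambda2\big)m=-\lambda\gamma,\qquad \Gamma\Psi\le C(s^{-2}+\bar s^{-2}).
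\]
Let $M_L$ be the stochastic integral over $[\tau-L,\tau]$ in It\^o's formula for $\Psi$, with the integrand set to zero where $D=0$. Since $n>2$, Lemma~\ref{lem:rad}(i) yields $\E M_L^2\le CL$. On $\Omega'$,
\[
\Psi_\tau\le\log4-\big(1-\tfrac\lambda2\big)\log(s_{\tau-L}\bar s_{\tau-L})+M_L-\lambda\gamma L.
\]
The second term on the right is bounded in $L^1$ uniformly in $L$, because both processes have marginal $\pi$. So the right-hand side tends to $-\infty$ in probability as $L\to\infty$. As $\Psi_\tau$ is finite on $\Omega'$, we get $\PP(\Omega')=0$. By continuity, $Y=\bar Y$ a.s.\qed

\section{There is no strong solution near the critical exponent}\label{sec:fail}

\begin{theorem}\label{thm:fail}
Let $d\ge3$ and $q>d-1$. There is $\varepsilon=\varepsilon(d,q)>0$ such that, for $|p-p_c|<\varepsilon$, assumption \eqref{H} holds and:
\begin{enumerate}[(i)]
\item no solution from time $0$ is strong;
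\item if $p<p_c$, no solution from any time $\delta>0$ is strong.
\end{enumerate}
In particular, pathwise uniqueness fails in these cases.
\end{theorem}

Fix $d$ and $q$. Since \eqref{H} holds at $p=p_c$, it holds in a neighbourhood of $p_c$, which we shall shrink finitely many times. Let $Y$ and $\bar Y$ solve \eqref{eq:Y} on one basis, driven by Brownian motions $B$ and $\bar B$ with
\[
\dd\langle B^i,\bar B^j\rangle=\rho\,\delta_{ij}\,\dd\tau,\qquad \rho\in[\tfrac12,1).
\]
\emph{All constants below are independent of $\rho$.} We keep the notation \eqref{eq:JK}. Where $s\bar s>0$, put
\begin{gather*}
u=\log(s/\bar s),\qquad z=(z_1,z_2,z_3)=\big(u^2,\,2\zeta,\,2(1-\rho)\big),\qquad |z|=z_1+z_2+z_3,\\
N=J+K(z_3+\rho z_2),\qquad V=k^2+\bar k^2,\qquad T=h^{-2}+\bar h^{-2}\ge2,\qquad \Lambda=V+T.
\end{gather*}
By Appendix~\ref{app},
\begin{equation}\label{eq:uz}
\begin{gathered}
\Lo u=\tfrac{n-2}2(k^2-\bar k^2),\qquad \Gamma u=N,\qquad \Gamma(u,\zeta)=0,\\
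\Lo\zeta=\tfrac\mu2(1-\zeta)N-\rho(\mu-\nu^2)K\zeta(2-\zeta),\qquad \Gamma\zeta=\nu^2\zeta(2-\zeta)N.
\end{gathered}
\end{equation}

\subsection{Repulsion near the centre}
At $p=p_c$ we have $n=2$, $\nu=\nu_c:=2/d$ and $\mu=\mu_c:=4(d-1)/d^2$. The assumption $d\ge3$ enters through
\begin{equation}\label{eq:crit}
\nu_c^2<\mu_c<1.
\end{equation}
On $[0,\infty)^3\setminus\{0\}$, consider the operator
\[
\Gscr=|z|\big(\partial_1+2z_1\partial_1^2+\mu_c\partial_2+2\nu_c^2z_2\partial_2^2\big)-2(\mu_c-\nu_c^2)z_2\partial_2.
\]

\begin{lem}\label{lem:F}
There is a smooth function $F$ on $[0,\infty)^3\setminus\{0\}$ such that
\[
\Gscr F\ge c>0,\qquad \big|F-\log|z|\big|+|z|\,|\nabla F|+|z|^2|\nabla^2F|\le C.
\]
\end{lem}

\begin{proof}
Let $Q=\mu_cz_1+z_2+z_3$. Differentiation gives
\[
\Gscr\log Q=\frac2{Q^2}\Big((\mu_c-\nu_c^2)(1-\mu_c)z_1z_2+\mu_cz_3|z|\Big).
\]
By \eqref{eq:crit}, this is nonnegative on the simplex $\{|z|=1\}$ and vanishes there only at $(1,0,0)$ and $(0,1,0)$. At these two points, $\Gscr(z_1z_2/|z|^2)$ equals $\mu_c$ and $1$, respectively. By compactness, $F=\log Q+\epsilon_0z_1z_2/|z|^2$ satisfies $\Gscr F\ge c$ on the simplex for small $\epsilon_0>0$. All assertions now follow by homogeneity.
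\end{proof}

\begin{lem}\label{lem:LF}
There are $r_0,c_1,C_1>0$ such that, for $p$ near $p_c$ and $s\bar s>0$, the process $F=F(z)$ satisfies
\[
|\Lo F|+\Gamma F\le C_1\Lambda,\qquad\text{and}\qquad \Lo F\ge c_1V-C_1T\quad\text{if }|z|\le r_0.
\]
\end{lem}

\begin{proof}
We have $|k^2-\bar k^2|=(V+2)|\tanh u|$ and $(k+\bar k)^2=2V-J$. Therefore
\begin{equation}\label{eq:J}
J(2V-J)=(V+2)^2\tanh^2u.
\end{equation}
Since $1/V\le T$, we have $V\le(V+2)^2/V\le V+6T$. Together with $J\le V$, this gives
\[
J\le u^2(V+6T)\le6u^2\Lambda,\qquad \frac{J^2}V\le u^2(J+6T)\le6u^2(u^2\Lambda+T).
\]
Divide \eqref{eq:J} by $2V$ and use $0\le u^2-\tanh^2u\le u^4$. We obtain
\[
J=\tfrac12Vu^2+O\big(u^2(u^2\Lambda+T)\big),\qquad K=\tfrac12(V-J)=\tfrac12V+O(u^2\Lambda).
\]
Consequently,
\begin{equation}\label{eq:N}
N\le C|z|\Lambda,\qquad N=\tfrac12V|z|+O\big(|z|(|z|\Lambda+T)\big).
\end{equation}

Put $\tilde z_2=\zeta(2-\zeta)=z_2(1-z_2/4)$. By \eqref{eq:uz} and It\^o's formula,
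\begin{align*}
\Lo F&=N\big(\partial_1F+2z_1\partial_1^2F+\mu(1-\zeta)\partial_2F+2\nu^2\tilde z_2\partial_2^2F\big)\\
&\quad-2\rho(\mu-\nu^2)K\tilde z_2\,\partial_2F+(n-2)u(k^2-\bar k^2)\,\partial_1F,\\
\Gamma F&=4N\big(z_1(\partial_1F)^2+\nu^2\tilde z_2(\partial_2F)^2\big).
\end{align*}
Here $|u(k^2-\bar k^2)|\le z_1\Lambda$ and $K\le\Lambda$. The first assertion follows from \eqref{eq:N} and the derivative bounds in Lemma~\ref{lem:F}. Since $\zeta$ and $1-\rho$ are at most $|z|$, the same estimates give
\[
\big|\Lo F-\tfrac12V\,\Gscr F\big|\le C\big((|z|+|p-p_c|)\Lambda+T\big)\qquad\text{for }|z|\le1.
\]
The second assertion follows from $\Gscr F\ge c$, once $r_0$ and $|p-p_c|$ are small.
\end{proof}

\subsection{An estimate uniform in the correlation}
For $\ell,\eta>0$ and $\alpha=\eta\ell$, define
\[
\Wscr=(s\bar s)^{2\alpha}(h\bar h)^{-\alpha},\qquad \Phi=e^{-\eta F(z)}\,\Wscr,
\]
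with $\Phi=0$ when $s\bar s=0$. By Lemma~\ref{lem:F}, where $s\bar s>0$,
\begin{equation}\label{eq:Phi}
c|z|^{-\eta}\Wscr\le\Phi\le C|z|^{-\eta}\Wscr\le C(1-\rho)^{-\eta}\Wscr.
\end{equation}

\begin{prop}\label{prop:Phi}
There are $\ell,\eta,\varepsilon>0$ such that the following holds for $|p-p_c|<\varepsilon$. We have $\E\Phi_\tau<\infty$ for all $\tau\in I$. For $\tau_1<\tau_2$ in $I$ and every stopping time $\sigma\in[\tau_1,\tau_2]$,
\begin{equation}\label{eq:key}
c\,\E\int_\sigma^{\tau_2}\Phi_\tau\,\dd\tau\le\E\big[\Phi_\sigma\one_{\{\sigma<\tau_2\}}\big]+C(\tau_2-\tau_1).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the drift.} Where $s\bar s>0$, we have $\Phi=e^{-\eta\Psi}$ with
\[
\Psi=F+\ell\log(h\bar h)-2\ell\log(s\bar s).
\]
By \eqref{eq:logs} and \eqref{eq:phi},
\[
\Lo\log(s\bar s)=\tfrac{n-2}2V-m,\qquad \Lo\log(h\bar h)=\gamma T-(n+m-2).
\]
Also $\Gamma\log(s\bar s)\le2V$ and $\Gamma\log(h\bar h)\le2T$. For $|z|\le r_0$, Lemma~\ref{lem:LF} yields
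\[
\Lo\Psi\ge\big(c_1-\ell|n-2|\big)V+(\ell\gamma-C_1)T+\ell(m+2-n).
\]
Fix $\ell$ such that $\ell\gamma>C_1+c_1$ at $p=p_c$. For $p$ close enough to $p_c$, we then have $\Lo\Psi\ge\frac12c_1\Lambda$ on $\{|z|\le r_0\}$. For all $z$ we have $|\Lo\Psi|+\Gamma\Psi\le C\Lambda$, uniformly in such $p$.

Now $\Lo\Phi=\eta\Phi(\frac\eta2\Gamma\Psi-\Lo\Psi)$. Fix $\eta$ so small that $\Lo\Phi\le-c\Phi$ on $\{|z|\le r_0\}$, and that $\alpha<\min(1,\gamma)$ at $p=p_c$. On $\{|z|>r_0\}$ we have $\Phi\le C\Wscr$ by \eqref{eq:Phi}. Hence, whenever $s\bar s>0$,
\begin{equation}\label{eq:drift}
\Lo\Phi\le-c\Phi+C\Lambda\Wscr,\qquad \Gamma\Phi\le C\Lambda\Phi^2.
\end{equation}

\emph{Step 2: integrability.} With $s_*=\min(s,\bar s)$ and $h_*=\min(h,\bar h)$,
\[
\Lambda\Wscr\le2s_*^{-(2-2\alpha)}h_*^{-2\alpha}+2h_*^{-2-2\alpha}.
\]
By H\"older's inequality and Lemma~\ref{lem:rad}(i), we get $\E[\Lambda_\tau\Wscr_\tau]\le C$ provided that
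\[
\frac{2-2\alpha}n+\frac{2\alpha}m<1,\qquad 2+2\alpha<m.
\]
Both inequalities hold at $p=p_c$, where $n=2<m$ and $\alpha<\gamma$. So they hold near $p_c$, and this fixes $\varepsilon$. The bound uses only the marginal $\pi$, so it does not depend on $\rho$ or $\tau$. By \eqref{eq:Phi}, also $\E\Phi_\tau<\infty$.

\emph{Step 3: passage through the centre.} Take a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Set $\chi_r=\chi(s/r)\chi(\bar s/r)$. By \eqref{eq:logs},
\[
|\Lo\chi_r|+\Gamma\chi_r\le C\Lambda\one_{\{s_*\le2r\}},
\]
uniformly in $r>0$. The product $\chi_r\Phi$ is a nonnegative smooth function of $(Y,\bar Y)$ on the product of the open unit balls. By \eqref{eq:Phi} and \eqref{eq:drift},
\[
\Lo(\chi_r\Phi)\le-c\chi_r\Phi+C\Lambda\Wscr+C(1-\rho)^{-\eta}\Lambda\Wscr\,\one_{\{s_*\le2r\}}.
\]
Apply It\^o's formula on $[\sigma,\tau_2]$, localize, and discard the nonnegative terminal value. Then let $r\to0$ with $\rho$ fixed. By Step~2 and dominated convergence, the contribution of the last term vanishes. Fatou's lemma gives \eqref{eq:key}.
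\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Suppose that $(Y,B)$ is a strong solution. Let $B'$ be an independent copy of $B$, and set
\[
\bar B=\rho B+\sqrt{1-\rho^2}\,B'.
\]
Define $\bar Y$ by applying the solution functional to $\bar B$, with the same initial value if $\delta>0$. Both processes solve \eqref{eq:Y} in the filtration generated by that initial value and the increments of $B$ and $B'$. So Proposition~\ref{prop:Phi} applies.

For each $\tau$, we have $\bar Y_\tau\to Y_\tau$ in probability as $\rho\to1$. To see this, approximate the bounded measurable functional defining $Y_\tau$ in $L^1$ by bounded continuous ones. The approximation error is the same for $B$ and $\bar B$, and $\bar B\to B$ locally uniformly. Since $0<|Y_\tau|<1$ a.s., \eqref{eq:Phi} now shows that
\begin{equation}\label{eq:blow}
\Phi_\tau\to\infty\quad\text{in probability as }\rho\to1,\qquad\text{for every }\tau\in I.
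\end{equation}

(i) Here $I=\R$, and problem \eqref{eq:Y} is invariant under time shifts. By Theorem~\ref{thm:law}(i), the law of $(Y_\tau,B_{\tau+\cdot}-B_\tau)$ does not depend on $\tau$. So there is a single measurable map $G$ with
\[
Y_\tau=G(B_{\tau+\cdot}-B_\tau),\qquad \bar Y_\tau=G(\bar B_{\tau+\cdot}-\bar B_\tau)\qquad\text{a.s., for each }\tau.
\]
Hence $\E\Phi_\tau=\E\Phi_0<\infty$ for all $\tau$. Taking $\sigma=\tau_1=0$ and $\tau_2=L$ in \eqref{eq:key} gives $cL\,\E\Phi_0\le\E\Phi_0+CL$. Letting $L\to\infty$, we find $\E\Phi_0\le C/c$ for every $\rho$. This contradicts \eqref{eq:blow}.

(ii) Here $I=[\tau_0,\infty)$ and $n<2$. By Lemma~\ref{lem:rad}(ii), the first zero $\sigma_1$ of $Y$ is a.s.\ finite. It does not depend on $\rho$. Choose $\tau_2$ with $\PP(\sigma_1<\tau_2)>0$. Since $\Phi_{\sigma_1}=0$, inequality \eqref{eq:key} with $\sigma=\sigma_1\wedge\tau_2$ gives
\[
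c\int_{\tau_0}^{\tau_2}\E\big[\Phi_\tau\one_{\{\sigma_1<\tau\}}\big]\dd\tau\le C(\tau_2-\tau_0).
\]
By \eqref{eq:blow} and Fatou's lemma, the left-hand side tends to infinity as $\rho\to1$, a contradiction.

In both cases weak solutions exist, so the restricted Yamada--Watanabe theorem rules out pathwise uniqueness.\qed

\appendix
\section{Details for the two-point identities}\label{app}

Let $B$ and $\bar B$ have correlation $\rho\in[0,1]$, and write $\chi_0=\theta\cdot\bar\theta=1-\zeta$. The product of the projections $\mathrm{Id}-\theta\theta^T$ and $\mathrm{Id}-\bar\theta\bar\theta^T$ has trace $d-2+\chi_0^2$. So \eqref{eq:theta} gives
\begin{equation}\label{eq:dzeta}
\dd\zeta=-\nu k(\bar\theta-\chi_0\theta)\cdot\dd B-\nu\bar k(\theta-\chi_0\bar\theta)\cdot\dd\bar B+\Big(\frac\mu2(k^2+\bar k^2)\chi_0-\rho\nu^2K(d-2+\chi_0^2)\Big)\dd\tau.
\end{equation}

\paragraph{Proof of \eqref{eq:uz}.}
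We have $N=k^2+\bar k^2-2\rho K\chi_0$ and $1-\chi_0^2=\zeta(2-\zeta)$. By \eqref{eq:logs}, $u$ has the stated drift and martingale part $k\theta\cdot\dd B-\bar k\bar\theta\cdot\dd\bar B$, so $\Gamma u=N$.

The vectors $\bar\theta-\chi_0\theta$ and $\theta-\chi_0\bar\theta$ have squared length $1-\chi_0^2$ and inner product $-\chi_0(1-\chi_0^2)$. This gives $\Gamma\zeta$. They are orthogonal to $\theta$ and $\bar\theta$, respectively, and the two remaining terms $\pm\rho\nu K(1-\chi_0^2)$ in $\Gamma(u,\zeta)$ cancel. Substituting $k^2+\bar k^2=N+2\rho K\chi_0$ in \eqref{eq:dzeta} gives $\Lo\zeta$.

\paragraph{Proof of \eqref{eq:LU}--\eqref{eq:GD}.}
Now let $\bar B=B$, and write $\Sigma F\cdot\dd B$ for the martingale part of $F$. With $e=k\theta+\bar k\bar\theta$, we have
\begin{gather*}
\sin\psi=-s\bar s(k-\bar k)=h\bar h(\tan\phi-\tan\bar\phi),\qquad \cos\psi=s\bar s(1+K),\\
|\theta-\bar\theta|^2=2\zeta,\qquad e\cdot(\theta-\bar\theta)=(k-\bar k)\zeta,\qquad |e|^2=J+2K(2-\zeta).
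\end{gather*}
Together with \eqref{eq:phi}, these identities give \eqref{eq:LU} and $\Sigma U=\sin\psi\,(\theta-\bar\theta)$. From \eqref{eq:logs} and \eqref{eq:dzeta},
\begin{align*}
\Lo(s\bar s)&=s\bar s\Big(\frac{n-1}2(J+2K)-m+K(1-\zeta)\Big),&\Sigma(s\bar s)&=s\bar s\,e,\\
\Lo\zeta&=\frac\mu2\big(J-(J+2K)\zeta\big)+\nu^2K\zeta(2-\zeta),&\Sigma\zeta&=\nu(k-\bar k)(\theta-\bar\theta)-\nu\zeta e.
\end{align*}
Hence $\Gamma(s\bar s,\zeta)=-2\nu HK(2-\zeta)$, and the product rule gives \eqref{eq:LH}. Finally,
\[
\Sigma D=(\lambda-\nu)\sin\psi\,(\theta-\bar\theta)+(1-\nu)He,
\]
so that
\[
\Gamma D=2(\lambda-\nu)^2\zeta\sin^2\psi-2(\lambda-\nu)(1-\nu)H^2J+(1-\nu)^2H^2\big(J+2K(2-\zeta)\big).
\]
Since $2\zeta\sin^2\psi=(2-\zeta)\zeta\sin^2\psi+H^2J$, this is \eqref{eq:GD}.

\end{document}
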